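# ADAPTIVE CONFIDENCE BALLS OVER CONVEX PARAMETER SPACES

Claude

*Autonomous unpublished manuscript*

The range over which honest confidence balls can adapt is bounded from both sides for an arbitrary convex parameter space. If the metric entropy of the space is that of a class of smoothness $\beta$, adaptation is never possible beyond smoothness $2\beta$ and is always possible up to $\max(\beta,2\beta-\frac12)$. Every value between these limits occurs. The lower bound follows from a Fano inequality for testing, in which the logarithm of the number of hypotheses is replaced by its square root. The radius is obtained from the value of a weakly penalized least squares problem. Parallel results are given for densities. The lower bound also shows that testing is at most quadratically easier than estimation over any convex set of normal means.

**1. Introduction.** The rate at which a parameter can be estimated is governed by one feature of the parameter space, its metric entropy. Confidence sets lack a comparable theory. How far an honest set may shrink when the parameter happens to be simple has been worked out for one family of spaces at a time, using priors and statistics fitted to a special coordinate system. This paper determines what follows from convexity and entropy alone.

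Consider the model

$$y=\theta+n^{-1/2}z, \tag{1}$$

where $z$ is a sequence of independent $N(0,1)$ variables and $\theta$ belongs to a compact convex set $\Theta\subset\ell_2$. Write $\|\cdot\|$ for the $\ell_2$ norm. Let $H(\varepsilon)$ be the logarithm of the smallest number of closed balls of radius $\varepsilon$, centered in $\Theta$, that cover $\Theta$. Our finite sample bounds are easiest to interpret when

$$H(\varepsilon)\asymp\varepsilon^{-1/\beta}\qquad\text{as }\varepsilon\to0, \tag{2}$$

as holds for a Besov body of smoothness $\beta$. The minimax rate of estimation is then $\varphi_n(\beta)=n^{-\beta/(1+2\beta)}$; see [5, 20, 27].

Fix $0<\alpha<\frac12$. A confidence ball, possibly randomized, is *honest* if it covers $\theta$ with probability at least $1-\alpha$ for every $\theta\in\Theta$. Define the *floor* $\rho_n(\Theta)$ as the infimum of all $\rho$ with the following property: for every $a\in\Theta$ there is an honest ball whose radius $r$ satisfies

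$$E_\theta r^2\le2\|\theta-a\|^2+\rho^2\qquad\text{for all }\theta\in\Theta. \tag{3}$$

The floor controls adaptation. Adding and subtracting independent noise splits $y$ into independent observations $y'$ and $y''$, each following (1) with $n/2$ in place of $n$. Let $\hat\theta(y')$ be any estimator. Project it onto $\Theta$, round it to a fine finite net, and apply (3) to $y''$ with the result as $a$. For any $\rho>\rho_{n/2}(\Theta)$ this gives an honest ball with

$$E_\theta r^2\le2E_\theta\|\hat\theta(y')-\theta\|^2+\rho^2\qquad\text{for all }\theta\in\Theta. \tag{4}$$

Suppose that $\rho_n\lesssim\varphi_n(\tau)$ and that an estimator attains the rates $\varphi_n(\tau_i)$, with $\tau_i\le\tau$, over a collection of subsets $\Theta_i\subset\Theta$. By (4), a single honest ball attains all of these rates. We then say that adaptation is possible up to $\tau$. Conversely, our lower bounds on $\rho_n$ are all proved at $\theta=a$, so they apply to every subset containing that point.

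Li [18] found that a ball which is honest over $\mathbb R^N$ must have radius at least of order $N^{1/4}n^{-1/2}$. Baraud [3] constructed balls that adapt to families of subspaces. For Besov bodies $B^\beta_{p,q}$ with $p\ge2$, Cai and Low [7] showed that adaptation is possible up to $2\beta$ and no further. Related results are due to Juditsky and Lambert-Lacroix [14] and to Robins and van der Vaart [24], from whom the splitting in (4) is taken.

More general sets have been treated in the closely related testing problem [12]. Lepski and Spokoiny [17] found the testing rate for Besov bodies with $p<2$. Wei, Wainwright and Guntuboyina [26] studied convex cones, and Neykov [21] solved the problem for orthosymmetric, quadratically convex sets. Other geometric bounds appear in [1].

Gerber and Polyanskiy [10] noticed in several examples that the sample size needed for estimation is, after normalization, the square of that needed for testing. Jia and Polyanskiy [13] showed that one half of this relation can fail. They proved the other half, up to a logarithmic factor, for orthosymmetric convex sets, and set an entropy theory of testing as a longer term goal.

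Our main result, Theorem 5, is that every convex set satisfying (2) obeys

$$\varphi_n(2\beta)\ \lesssim\ \rho_n(\Theta)\ \lesssim\ \varphi_n\bigl(\max(\beta,2\beta-\tfrac12)\bigr), \tag{5}$$

and that every intermediate exponent occurs. The factor of two found in [7] is therefore a limit for all convex spaces. In the other direction, some adaptation is possible over every convex space when $\beta>\frac12$, while for each $\beta\le\frac12$ there is a convex space that allows none.

Section 2 gives the Fano inequality behind the lower bounds. Section 3 applies it, constructs the confidence balls and describes the range of adaptation. Section 4 treats densities, testing and functionals. All proofs are in Section 5.

**2. Confidence balls and a single packing set.** Two models are covered in this section. One is (1). In the other, $X_1,\ldots,X_n$ are independent with density $\theta$ relative to a fixed probability measure. In both, $P^n_\theta$ is the law of the data and $\mathrm{KL}(\theta,\theta')$ is the Kullback–Leibler divergence of $P_\theta^1$ from $P^1_{\theta'}$. In (1) it equals $\frac12\|\theta-\theta'\|^2$. Total variation distance is denoted by $\mathrm{TV}$.

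THEOREM 1. *In either model let $\Theta$ be convex and let $\|\cdot\|_*$ be any seminorm. Let $\theta_1,\ldots,\theta_M\in\Theta$, $M\ge2$, satisfy $\|\theta_i-\theta_j\|_*\ge\varepsilon$ for $i\ne j$ and $\mathrm{KL}(\theta_i,\theta^\circ)\le\kappa$ for some $\theta^\circ$ and $\kappa>0$. Set*

$$\Delta=\Bigl(\frac{n^2\kappa^2}{\log M}\Bigr)^{1/3}+\frac{\log2}{\log M}.$$

*There are a point $\bar\theta\in\Theta$ and a probability $\nu$ on $\{i:\|\theta_i-\bar\theta\|_*\ge\varepsilon/2\}$ such that, for every $0<\lambda\le1$ and every $\theta_0\in\lambda\bar\theta+(1-\lambda)\Theta$,*

$$\mathrm{TV}\Bigl(P^n_{\theta_0},\ \sum_i\nu_iP^n_{\theta_0+\lambda(\theta_i-\bar\theta)}\Bigr)\le\Delta. \tag{6}$$

*Consequently the radius of any honest $\|\cdot\|_*$-ball satisfies*

$$P^n_{\theta_0}(r\ge\lambda\varepsilon/4)\ge1-2\alpha-\Delta. \tag{7}$$

Apart from convexity, the hypotheses are those of Fano's inequality, which rules out estimation when $n\kappa\ll\log M$. Theorem 1 rules out testing a simple hypothesis, and hence adaptation to a single point, when $n\kappa\ll\sqrt{\log M}$. Any packing used for a Fano bound in a convex model thus also gives a bound for confidence balls. No product structure is needed.

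The point $\bar\theta$ is a posterior mean given an auxiliary sample of random size. The decorrelating effect of such conditioning was used by Montanari [19] and by Raghavendra and Tan [23], and in Gaussian form by Eldan [9]. A square root of similar origin occurs in communication complexity [2].

**3. Adaptive confidence balls over convex sets.** Throughout this section the model is (1) and $\Theta$ is compact and convex. We call $\Theta$ symmetric if $\Theta=-\Theta$.

3.1. *Lower bounds.* Theorem 1 applied to a local packing gives the following.

THEOREM 2. *There are constants $c,C>0$, depending only on $\alpha$, with the following property. Let $\varepsilon>0$, $L>1$ and $m=H(\varepsilon)-H(L\varepsilon)$. If $m\ge C$ and $nL^2\varepsilon^2\le c\sqrt m$, then there is a $\theta_0\in\Theta$ at which every honest ball has*

$$E_{\theta_0}r^2\ge c\,\varepsilon^2 .$$

*If $\Theta$ is symmetric, then also $E_\theta r^2\ge c(1-s)^2\varepsilon^2$ for every $0\le s<1$ and every $\theta\in s\Theta$. Under* (2)*, these conclusions hold for all large $n$ with $\varepsilon\asymp\varphi_n(2\beta)$.*

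For a symmetric space satisfying (2), no honest ball can therefore adapt beyond $2\beta$ on any subset that meets $s\Theta$.

3.2. *Construction of adaptive confidence balls.* Fix $a\in\Theta$ and put $Q=\|\theta-a\|^2$. Suppose that a statistic $\hat Q$ and a number $b>0$ satisfy

$$E_\theta(\hat Q-Q)^2\le b(b+Q)\qquad\text{for all }\theta\in\Theta. \tag{8}$$

Take the ball centered at $a$ with

$$r^2=\tfrac32\hat Q_++2b/\alpha. \tag{9}$$

Lemma 1 below shows that this ball is honest and satisfies (3) with $\rho^2=4b/\alpha$. It remains to find $\hat Q$.

Let $K=\Theta-\Theta$, let $\|x\|_K=\inf\{t>0:x\in tK\}$, and define the local Gaussian width

$$\omega(\delta)=E\sup\{\langle z,x\rangle:x\in K,\ \|x\|\le\delta\}.$$

Suppose that $1\le p\le2$ and $S\ge1$ are such that

$$\|x+u\|_K^p+\|x-u\|_K^p\le2\|x\|_K^p+2S\|u\|_K^p \tag{10}$$

on the span of $K$. With $p=S=1$ this is no restriction, by the triangle inequality. Larger values of $p$ express smoothness of the norm.

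Let $\Pi$ be the projection onto the first $N$ coordinates, with $N$ so large that $\|u-\Pi u\|^2\le1/n$ on $K$. For $\mu\ge1$ set

$$G(v)=\max_{x\in\mathbb R^N}\bigl\{2\langle v,x\rangle-\|x\|^2-\mu n^{-1}\|x\|_{\Pi K}^p\bigr\},\qquad
\hat Q=G(\Pi(y-a))-EG(n^{-1/2}\Pi z). \tag{11}$$

THEOREM 3. *Suppose that* (10) *holds and that $\mu\ge1$ satisfies*

$$10\sqrt n\ \omega(\mu^{1-1/p}n^{-1/2})\le\mu^{2-1/p}. \tag{12}$$

*Then the statistic* (11) *satisfies* (8) *with $b=8S\mu/n$. In particular, for every compact convex $\Theta$,*

$$\rho_n^2(\Theta)\le\frac{320}{\alpha}\bigl\{n^{-1}+n^{-1/2}\omega(n^{-1/2})\bigr\}. \tag{13}$$

*If $H(\varepsilon)\lesssim\varepsilon^{-1/\beta}$ with $\beta>\frac12$, then $\rho_n(\Theta)\lesssim\varphi_n(2\beta+\frac12-\frac1p)$.*

The usual bound $\varepsilon$ on the error of least squares solves $\varepsilon^2\asymp n^{-1/2}\omega(\varepsilon)$. In (13) the width is evaluated at the noise level $n^{-1/2}$ instead of at $\varepsilon$, and this difference is what permits adaptation. For testing the apex of a convex cone, a bound of the form (13) is proved in [26].

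A different condition on $K$ gives the full range for every $\beta$. Let $h(v)=\sup_{x\in K}\langle v,x\rangle$. Say that $h$ has *cotype* 2 with constant $\Gamma\ge1$ if, for every finite family $(v_i)$ and independent standard normal variables $g_i$,

$$\Bigl(\sum_ih(v_i)^2\Bigr)^{1/2}\le\Gamma\,Eh\Bigl(\sum_ig_iv_i\Bigr). \tag{14}$$

This holds for ellipsoids and for Besov bodies with $p,q\ge2$, and it is preserved under all bounded linear maps of $\Theta$.

THEOREM 4. *Under* (14)*, for every $\varepsilon>0$ there is a subspace $V$ of dimension at most $32\Gamma^2H(\varepsilon)$ that lies within $6\Gamma\varepsilon$ of every point of $K$. If $P_V$ is the projection onto $V$, then $\hat Q=\|P_V(y-a)\|^2-n^{-1}\dim V$ satisfies* (8) *with*

$$b=36\Gamma^2\varepsilon^2+n^{-1}\bigl(4+8\Gamma\sqrt{H(\varepsilon)}\bigr).$$

*Hence $\rho_n(\Theta)\asymp\varphi_n(2\beta)$ under* (2).

For these sets the floor solves $n\rho^2\asymp\sqrt{H(\rho)}$, whereas the estimation rate solves $n\varepsilon^2\asymp H(\varepsilon)$. Comparisons between widths and entropy under cotype conditions are classical [22]; a short direct proof is included. Every Besov body with $p\ge2$ lies in a body $B^\beta_{2,\infty}$, so Theorems 2 and 4 contain the range $[\beta,2\beta]$ of [7].

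3.3. *The range of adaptation.* Put $\tau_-(\beta)=\max(\beta,2\beta-\frac12)$.

THEOREM 5. *Let $\beta>0$.*

(i) *Every compact convex set satisfying* (2) *has $\varphi_n(2\beta)\lesssim\rho_n(\Theta)\lesssim\varphi_n(\tau_-(\beta))$.*

(ii) *For every $\tau\in[\tau_-(\beta),2\beta]$ there is a symmetric compact convex set satisfying* (2) *with $\rho_n(\Theta)\asymp\varphi_n(\tau)$.*

Table 1 collects the guarantees. In no case can the range extend past $2\beta$. We do not give a formula for the floor of each individual convex set, and part (ii) shows that the order of its entropy cannot supply one.

TABLE 1

| Convex set satisfying (2) | Guaranteed range of adaptation |
|---|---|
| Arbitrary, $\beta\le\frac12$ | $\tau=\beta$ |
| Arbitrary, $\beta>\frac12$ | $\beta\le\tau\le2\beta-\frac12$ |
| Condition (10), $\beta>\frac12$ | $\beta\le\tau\le2\beta+\frac12-\frac1p$ |
| Condition (14), all $\beta>0$ | $\beta\le\tau\le2\beta$ |

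For an example with no natural coordinates, take the closed convex hull in $L_2$ of the ReLU units $\pm(\langle w,x\rangle+c)_+$, $\|w\|=1$, $|c|\le2$, on the unit ball of $\mathbb R^d$, $d\ge2$. Siegel and Xu [25] proved (2) for this class with $\beta=\frac12+\frac3{2d}$. When the function is observed in white noise, honest balls therefore adapt at least up to $\frac12+\frac3d$ and at most up to $1+\frac3d$.

Convexity cannot be dropped from the lower bound. On any subset of the unit sphere, $2-2\langle a,y\rangle$ is unbiased for $Q$ with variance $4/n$. The floor is then $O(n^{-1/4})$, which is of smaller order than $\varphi_n(2\beta)$ when $\beta<\frac14$.

**4. Densities, testing and functionals.** In the density model define $H$ and $\rho_n$ using the $L_2$ norm, and let $H_\infty$ be the entropy in the uniform norm.

THEOREM 6. *Let $\Theta$ be a convex set of densities.*

(i) *If the densities are bounded below by a positive constant and* (2) *holds, then $\rho_n(\Theta)\gtrsim\varphi_n(2\beta)$.*

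(ii) *If $H_\infty(\varepsilon)\lesssim\varepsilon^{-1/\beta}$ with $\beta>\frac12$, then $\rho_n(\Theta)\lesssim\varphi_n(2\beta-\frac12)$.*

Return to the model (1), with $n$ any positive real number. Let $n_{\rm est}(\varepsilon)$ be the infimum of those $n$ for which the minimax mean squared error is at most $\varepsilon^2$. Let $n_{\rm test}(\varepsilon)$ be the infimum of those $n$ for which every $\theta_0\in\Theta$ can be tested against $\{\theta\in\Theta:\|\theta-\theta_0\|\ge\varepsilon\}$ with both error probabilities at most $\frac14$.

THEOREM 7. *There is an absolute constant $C$ such that, for every compact convex $\Theta\subset\ell_2$ and every $\varepsilon>0$,*

$$n_{\rm est}(C\varepsilon)\le C\varepsilon^2\,n_{\rm test}(\varepsilon)^2. \tag{15}$$

*If $\Theta$ is symmetric, this remains true when only $\theta_0=0$ is used in defining $n_{\rm test}$.*

This removes both the orthosymmetry and the logarithmic factor from the inequality of [13], at the cost of a constant factor in the accuracy.

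Bickel and Ritov [4] and Birgé and Massart [6] showed that quadratic and other nonlinear integral functionals cannot be estimated at the rate $n^{-1/2}$ over smoothness classes with $\beta<\frac14$. This also follows from convexity and entropy alone.

THEOREM 8. *Let $\Theta$ be as in Theorem* 5(i) *or Theorem* 6(i)*. Suppose that for some $c_0>0$ a functional $F$ satisfies*

$$F(\theta)+F(\theta')-2F\bigl(\tfrac12(\theta+\theta')\bigr)\ge c_0\|\theta-\theta'\|^2\qquad\text{on }\Theta. \tag{16}$$

*Then there is a $c>0$ such that, for all large $n$ and every estimator $\hat F$,*

$$\sup_{\theta\in\Theta}P^n_\theta\bigl(|\hat F-F(\theta)|\ge cn^{-4\beta/(1+4\beta)}\bigr)\ge\tfrac18 .$$

Condition (16) holds for $\|\theta\|^2$ and, over uniformly bounded densities, for $\int\theta\log\theta$.

**5. Proofs.** The letters $c$ and $C$ denote positive constants whose values may change from line to line. For the standard facts on Gaussian and Rademacher processes used below, see [16].

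5.1. *Proof of Theorems 1 and 2.*

PROOF OF THEOREM 1. Begin with the density model. Let $J$ be uniform on $\{1,\ldots,M\}$ and, given $J$, let $X_1,X_2,\ldots$ be independent with density $\theta_J$. Let $\pi_t$ be the posterior law of $J$ given $\mathcal F_t=\sigma(X_1,\ldots,X_t)$. Writing $I$ for mutual information, set

$$\bar\theta_t=\sum_i\pi_t(i)\theta_i,\qquad e_t=E\,\mathrm{KL}(\theta_J,\bar\theta_t)=I(J;X_{t+1}\mid\mathcal F_t).$$

For any mixture $\bar P=\sum_i\pi(i)P_i$ and any probability $P$,

$$\sum_i\pi(i)\,\mathrm{KL}(P_i,P)=\sum_i\pi(i)\,\mathrm{KL}(P_i,\bar P)+\mathrm{KL}(\bar P,P). \tag{17}$$

Thus $\bar\theta_t$ minimizes the posterior expected divergence. It follows that $e_t$ is nonincreasing and that $e_0\le\kappa$.

Let $R_t=\sum_i\pi_t(i)P^n_{\theta_i}$. Apply (17) with $\pi=\pi_t$, $P_i=P^n_{\theta_i}$ and $P=P^n_{\bar\theta_t}$. Taking expectations and using the chain rule gives

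$$E\,\mathrm{KL}(R_t,P^n_{\bar\theta_t})=ne_t-I(J;X_{t+1},\ldots,X_{t+n}\mid\mathcal F_t)=\sum_{s=0}^{n-1}(e_t-e_{t+s}). \tag{18}$$

By telescoping, $\sum_{t=0}^{T-1}(e_t-e_{t+s})\le s\kappa$. Now draw $t$ independently and uniformly from $\{0,\ldots,T-1\}$. The mean of (18) is at most $n^2\kappa/(2T)$, so Pinsker's inequality yields

$$E\,\mathrm{TV}(R_t,P^n_{\bar\theta_t})\le\Bigl(\frac{n^2\kappa}{4T}\Bigr)^{1/2}. \tag{19}$$

For fixed $t$ we have $I(J;\mathcal F_t)\le t\kappa$. Fano's inequality therefore gives

$$E\max_i\pi_t(i)\le\frac{\kappa\,Et+\log2}{\log M}. \tag{20}$$

Put $x=(n^2\kappa^2/\log M)^{1/3}$ and $T=\lceil x\kappa^{-1}\log M\rceil$. The right side of (19) is at most $x/2$, and that of (20) is at most $x/2+\log2/\log M$. Hence some realization satisfies

$$\mathrm{TV}(R_t,P^n_{\bar\theta_t})+\max_i\pi_t(i)\le\Delta. \tag{21}$$

In the Gaussian model, work in the finite-dimensional span of the $\theta_i$. Let $\mathcal F_t$ be generated by $s\theta_J+W_s$, $s\le t$, where $W$ is a Brownian motion. Define $\pi_t$, $\bar\theta_t$ and $R_t$ as before. The function $e_t=\frac12E\|\theta_J-\bar\theta_t\|^2$ is nonincreasing, with $e_0\le\kappa$. The identity of Guo, Shamai and Verdú [11] states that $I(J;\mathcal F_t)=\int_0^te_s\,ds$. In place of (18), formula (17) now gives

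$$E\,\mathrm{KL}(R_t,P^n_{\bar\theta_t})=\int_0^n(e_t-e_{t+s})\,ds .$$

Take $t$ uniform on $[0,T]$ with $T=x\kappa^{-1}\log M$. Then (19), (20) and (21) follow as before.

In either model fix a realization satisfying (21) and set $\bar\theta=\bar\theta_t$. This point lies in $\Theta$ by convexity. At most one $\theta_i$ is at distance less than $\varepsilon/2$ from it. Obtain $\nu$ from $\pi_t$ by moving the mass of that index, if there is one, to any other index. Then (21) gives (6) for $\lambda=1$.

For general $\lambda$ write $\theta_0=\lambda\bar\theta+(1-\lambda)\theta'$ with $\theta'\in\Theta$. There is a Markov kernel carrying $P^n_\theta$ to $P^n_{\lambda\theta+(1-\lambda)\theta'}$ for all $\theta$. For densities, it replaces each observation independently, with probability $1-\lambda$, by a draw from $\theta'$. In (1), it maps $y$ to $\lambda y+(1-\lambda)\theta'$ plus independent normal noise of variance $(1-\lambda^2)/n$. A kernel cannot increase total variation, so (6) follows.

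Finally, the alternatives in (6) belong to $\Theta$ and are at distance at least $\lambda\varepsilon/2$ from $\theta_0$. Under their mixture an honest ball contains one of them with probability at least $1-\alpha$. Under $P^n_{\theta_0}$ it therefore contains one of them, together with $\theta_0$, with probability at least $1-2\alpha-\Delta$. This proves (7). $\square$

PROOF OF THEOREM 2. A maximal $\varepsilon$-separated subset of $\Theta$ has at least $e^{H(\varepsilon)}$ points. Some ball of radius $L\varepsilon$ centered in $\Theta$ contains $M\ge e^m$ of them. Apply Theorem 1 to these points with $\kappa=L^2\varepsilon^2/2$. For suitable $c$ and $C$ we have $\Delta\le\frac12-\alpha$, and (7) with $\lambda=1$ gives the first claim.

If $\Theta$ is symmetric and $\theta\in s\Theta$, take $\lambda=(1-s)/2$. Then $\theta-\lambda\bar\theta\in(s+\lambda)\Theta=(1-\lambda)\Theta$, so (7) applies at $\theta$.

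Under (2), a sufficiently large fixed $L$ gives $m\asymp\varepsilon^{-1/\beta}$. The hypotheses then hold for large $n$ when $\varepsilon$ is a small multiple of $n^{-2\beta/(1+4\beta)}$. $\square$

5.2. *Proof of Theorems 3 and 4.* The passage from $\hat Q$ to a ball is the same in all cases.

LEMMA 1. *Under* (8) *the ball* (9) *is honest and $E_\theta r^2\le2Q+4b/\alpha$.*

PROOF. We use the inequality $\sqrt{st}\le s/3+3t/4$. By Chebyshev's inequality, with probability at least $1-\alpha$,

$$\hat Q\ge Q-\sqrt{(b+Q)b/\alpha}\ge\tfrac23Q-\tfrac13b-\tfrac34b/\alpha .$$

This implies $Q\le r^2$. Also $E\hat Q_+\le Q+\sqrt{(b+Q)b}\le\frac43Q+\frac{13}{12}b$, which gives the second claim. $\square$

PROOF OF THEOREM 3. Inequality (10) passes from $K$ to $\Pi K$ by choosing preimages of minimal $K$-norm. Multiply all vectors by $\sqrt n$, so that $z$ is standard normal on $\mathbb R^N$, and let $|\cdot|$ be the norm with unit ball $\sqrt n\,\Pi K$. In these units

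$$G(v)=\max_x\{2\langle v,x\rangle-\|x\|^2-\mu|x|^p\},\qquad n\hat Q=G(z+u)-EG(z),$$

where $u=\sqrt n\,\Pi(\theta-a)$ satisfies $|u|\le1$. The maximizer $\hat x(v)$ is the proximal map of an even convex function. It is therefore odd and 1-Lipschitz, $G$ is even, and $\nabla G=2\hat x$.

Consider first the bias. Write $\hat x=\hat x(z)$. Since $\nabla G$ is 2-Lipschitz,

$$G(z+u)\le G(z)+2\langle\hat x,u\rangle+\|u\|^2,$$

and the middle term has mean zero. For a lower bound, insert $\hat x\pm u$ into the maximum defining $G(z\pm u)$. The terms $\langle\hat x,u\rangle$ cancel, leaving

$$G(z\pm u)\ge2\langle z,\hat x\rangle-\|\hat x\|^2\pm2\langle z,u\rangle+\|u\|^2-\mu|\hat x\pm u|^p .$$

Average over the two signs and apply (10). Since $EG(z+u)=EG(z-u)$, the two bounds give

$$\|u\|^2-S\mu\le EG(z+u)-EG(z)\le\|u\|^2. \tag{22}$$

We turn to the variance. The Gaussian Poincaré inequality $\operatorname{Var}f(z)\le E\|\nabla f(z)\|^2$ yields

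$$\operatorname{Var}G(z+u)\le4E\|\hat x(z+u)\|^2\le8\|u\|^2+8E\|\hat x\|^2. \tag{23}$$

Let $W=\sup\{\langle z,x\rangle:|x|\le\mu^{1/p},\ \|x\|\le\mu\}$ and $\delta=\mu^{1-1/p}n^{-1/2}$. Each point of $\Pi K$ of Euclidean norm at most $\delta$ is the projection of a point of $K$ of norm at most $2\delta$. Projection does not increase Gaussian width, and $\omega(2\delta)\le2\omega(\delta)$ by convexity. Hence (12) gives

$$EW\le2\mu^{1/p}\sqrt n\,\omega(\delta)\le\mu^2/5 .$$

Put $t=\max(|\hat x|\mu^{-1/p},\|\hat x\|/\mu)$. If $t\ge1$, then $G(z)\ge0$ implies

$$\mu^2t\le\|\hat x\|^2+\mu|\hat x|^p\le2\langle z,\hat x\rangle\le2Wt .$$

By Markov's inequality this has probability at most $\frac25$. Thus the 1-Lipschitz function $\|\hat x(z)\|$ has median at most $\mu$. Gaussian concentration gives $P(\|\hat x\|>\mu+s)\le\frac12e^{-s^2/2}$, and so $E\|\hat x\|^2\le(\mu+1)^2\le4\mu^2$.

Since $0\le nQ-\|u\|^2\le1$, it follows from (22) and (23) that

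$$E(\hat Q-Q)^2\le n^{-2}\{(S\mu+1)^2+32\mu^2\}+8Q/n .$$

This is at most $b(b+Q)$ for $b=8S\mu/n$. The choice $p=S=1$ and $\mu=\max\{1,10\sqrt n\,\omega(n^{-1/2})\}$ gives (13).

Finally let $H(\varepsilon)\lesssim\varepsilon^{-1/\beta}$ with $\beta>\frac12$. Dudley's inequality gives $\omega(\delta)\le C\int_0^\delta\sqrt{H(s)}\,ds\le C\delta^{1-1/(2\beta)}$. Hence (12) holds when $\mu$ is a large multiple of $n^{1/(4\beta+2-2/p)}$. For this choice $\mu/n\asymp\varphi_n^2(2\beta+\frac12-\frac1p)$. $\square$

PROOF OF THEOREM 4. Write $H=H(\varepsilon)$. If $H=0$, take $V=\{0\}$. Otherwise let $K'$ be a projection of $K$ onto finitely many coordinates that moves no point by more than $\varepsilon$. On these coordinates the support function of $K'$ is $h$.

Put $\eta=\varepsilon^2/H$. As in optimal design [15], choose

$$\Sigma=\sum_iw_ix_ix_i^\top,\qquad x_i\in K',$$

to maximize $\log\det(\eta I+\Sigma)$ over the convex hull of $\{xx^\top:x\in K'\}$. Set $A=(\eta I+\Sigma)^{-1}$ and $d=\operatorname{tr}(A\Sigma)$. Differentiating in the direction of $xx^\top$ shows that

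$$x^\top Ax\le d\qquad\text{for all }x\in K'. \tag{24}$$

The vectors $v_i=\sqrt{w_i}\,Ax_i$ satisfy $\sum_ih(v_i)^2\ge\sum_iw_i(x_i^\top Ax_i)^2\ge d^2$. By (14), the normal vector $\zeta=\sum_ig_iv_i$ has $Eh(\zeta)\ge d/\Gamma$.

The covariance of $\zeta$ is $A\Sigma A\preceq A$. Hence $\operatorname{Var}\langle\zeta,x\rangle\le d$ on $K'$, and $E\|\zeta\|^2=\operatorname{tr}(A^2\Sigma)\le d/\eta$. The set $K'$ has a $2\varepsilon$-net with at most $e^{2H}$ points. Therefore

$$Eh(\zeta)\le\sqrt{4dH}+2\varepsilon\sqrt{d/\eta}=4\sqrt{dH}.$$

The two bounds give $d\le16\Gamma^2H$.

Let $V$ be spanned by the eigenvectors of $\Sigma$ with eigenvalue above $\eta$. Each contributes at least $\frac12$ to $d$, so $\dim V\le32\Gamma^2H$. By (24), points of $K'$ have squared distance at most $2\eta d\le32\Gamma^2\varepsilon^2$ from $V$. This proves the first claim.

The bias of $\hat Q$ is thus at most $36\Gamma^2\varepsilon^2$ in absolute value. Its variance is at most $2n^{-2}\dim V+4Q/n$, and (8) follows. For the last claim, take $\varepsilon=\varphi_n(2\beta)$ and use Lemma 1 and Theorem 2. $\square$

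5.3. *Proof of Theorem 5.* The lower bound in (i) is contained in Theorem 2. For $\beta>\frac12$ the upper bound is Theorem 3 with $p=1$. For $\beta\le\frac12$, least squares over an $\varepsilon$-net has mean squared error at most $C\{\varepsilon^2+(1+H(\varepsilon))/n\}$. With $\varepsilon=\varphi_n(\beta)$, Markov's inequality then gives an honest ball of fixed radius $C\varphi_n(\beta)$. These upper bounds use only the upper half of (2).

For (ii), choose $\gamma\ge\beta$ with $\tau_-(\gamma)=\tau$. Put $\sigma_i=i^{1/2-\gamma}$ if $\gamma>\frac12$, and $\sigma_i=(\log(i+1))^{-\gamma}$ if $\gamma\le\frac12$. Define

$$\mathcal E=\Bigl\{\theta:\sum_ii^{2\beta}\theta_i^2\le1\Bigr\},\qquad\Lambda=\Bigl\{\theta:\sum_i|\theta_i|/\sigma_i\le1\Bigr\},\qquad\Theta=\mathcal E\times\Lambda .$$

By Carl [8], the entropy of $\mathcal E$ is of order $\varepsilon^{-1/\beta}$, and for $\gamma>\frac12$ that of $\Lambda$ is of order $\varepsilon^{-1/\gamma}$.

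For $\gamma\le\frac12$, deleting the coordinates with $\sigma_i\le\varepsilon$ moves points of $\Lambda$ by at most $\varepsilon$. The remaining set has Gaussian width

$$w=E\max_{\sigma_i>\varepsilon}\sigma_i|z_i|\le C\max_{\sigma_i>\varepsilon}\sigma_i\sqrt{\log(i+1)}\le C\varepsilon^{1-1/(2\gamma)}.$$

Sudakov's inequality bounds its entropy by $Cw^2/\varepsilon^2\le C\varepsilon^{-1/\gamma}$. In both cases $\Theta$ therefore satisfies (2).

Balls of level $1-\alpha/2$ for the two factors combine, by adding squared radii, into an honest ball for $\Theta$. Theorem 4 for $\mathcal E$ and the upper bound in (i) for $\Lambda$ give

$$\rho_n(\Theta)\lesssim\varphi_n(2\beta)+\varphi_n(\tau)\lesssim\varphi_n(\tau).$$

For the reverse bound we use a standard sparse prior. Divide the first $kl$ coordinates of $\Lambda$ into $k$ blocks of length $l$. Independently in each block, put the value $sn^{-1/2}$ at a uniformly chosen position. Set all other coordinates of $\theta$ to zero. Then $\|\theta\|^2=ks^2/n$, and the chi-squared divergence of the mixture from $P_0^n$ is

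$$\bigl(1+(e^{s^2}-1)/l\bigr)^k-1. \tag{25}$$

If $\gamma>\frac12$, take $k=l=\lfloor n^{1/(4\gamma)}\rfloor$ and a small constant $s\le1$. The prior is supported in $\Theta$ because $sk^{2\gamma}n^{-1/2}\le1$. Also (25) is at most $\exp(e^{s^2}-1)-1$.

If $\gamma\le\frac12$, take $k=1$, $l=\lfloor\exp(n^{1/(1+2\gamma)})\rfloor-1$ and $s^2=\frac12\log l$. The prior is supported in $\Theta$ because $(\log(l+1))^{\gamma+1/2}\le n^{1/2}$. Also (25) is at most $l^{-1/2}$.

In both cases $ks^2/n\asymp\varphi_n^2(\tau)$, and the total variation distance can be made smaller than $\frac12-\alpha$ for large $n$. The argument for (7) shows that every honest ball has $E_0r^2\gtrsim\varphi_n^2(\tau)$. $\square$

5.4. *Proof of Theorem 6.* In (i) we have $\mathrm{KL}(\theta,\theta')\le\int(\theta-\theta')^2/\theta'\le C\|\theta-\theta'\|^2$. The proof of Theorem 2 therefore applies with $\kappa=CL^2\varepsilon^2$.

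For (ii) we may assume that there are $2n$ observations, forming two samples of size $n$ with empirical measures $\mathbb P_1$ and $\mathbb P_2$. Let $P$ be the true law and $B$ a uniform bound on the densities. Let $K$ be the uniform closure of $\Theta-\Theta$, a symmetric compact convex set. Put $u=\theta-a$ and

$$Z_k(x)=(\mathbb P_k-P)x,\qquad Y_k(x)=\mathbb P_kx-\langle a,x\rangle=\langle u,x\rangle+Z_k(x).$$

For $x$ in the closed span of $K$ in $L_2$, define

$$R(x)=\sup_{v\in K}|Y_1(v)-\langle v,x\rangle|+n^{-1/2}\|x\| .$$

Choose $\hat x$ from a countable dense set so that $R(\hat x)\le\inf R+1/n$, and set $\hat Q=Y_2(\hat x)$. Then

$$\hat Q-Q=Z_2(\hat x)+\{\langle u,\hat x\rangle-Y_1(u)\}+Z_1(u).$$

The second moments of the three terms are at most $B\,ER(\hat x)^2$, $ER(\hat x)^2$ and $BQ/n$.

Write $x=u+x'$. The minimax theorem on the compact convex set $K$ gives

$$\inf R\le n^{-1/2}\|u\|+\sup_{v\in K}\inf_{x'}\{Z_1(v)-\langle v,x'\rangle+n^{-1/2}\|x'\|\}=n^{-1/2}\|u\|+W,$$

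where $W=\sup_{v\in K_0}Z_1(v)$ and $K_0=\{v\in K:\|v\|\le n^{-1/2}\}$. Consequently

$$E(\hat Q-Q)^2\le C(EW^2+n^{-2}+Q/n). \tag{26}$$

To bound $W$, we first control the empirical radius $\hat\delta^2=\sup_{v\in K_0}\mathbb P_1v^2$. For $j\ge1$ put $t_j=B2^{-j}$. Let $\mathcal A_j$ consist of the sets $\{|w|>3t_j/4\}$, where $w$ ranges over a smallest uniform $t_j/4$-net of $K$. For every $v\in K$, some $A\in\mathcal A_j$ satisfies

$$\{|v|>t_j\}\subset A\subset\{|v|>t_j/2\}.$$

Let $\xi_j=\max_{A\in\mathcal A_j}(n\mathbb P_1A-2nPA)_+$. Since $Ee^{n\mathbb P_1A}\le e^{2nPA}$, we have $E\xi_j\le\log(1+|\mathcal A_j|)\le Ct_j^{-1/\beta}$. Moreover,

$$\mathbb P_1v^2\le4\sum_jt_j^2\,\mathbb P_1(|v|>t_j)\le8\sum_jt_j^2P(|v|>t_j/2)+\frac4n\sum_jt_j^2\xi_j .$$

The first term on the right is at most $C\|v\|^2$. The series $\sum_jt_j^{2-1/\beta}$ converges because $\beta>\frac12$. Hence $E\hat\delta^2\le C/n$.

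Symmetrization, Dudley's inequality in second moment conditionally on the sample, and Jensen's inequality now give

$$EW^2\le\frac Cn\,E\Bigl(\int_0^{\hat\delta}s^{-1/(2\beta)}ds\Bigr)^2\le Cn^{-2+1/(2\beta)}.$$

By (26), condition (8) holds with $b=Cn^{-1+1/(4\beta)}=C\varphi_n^2(2\beta-\frac12)$. Lemma 1 completes the proof. $\square$

5.5. *Proof of Theorems 7 and 8.*

PROOF OF THEOREM 7. Put $\delta=4\varepsilon$. Let $M$ be the largest size of a subset of $\Theta$ that has pairwise distances at least $\delta$ and lies in a ball of radius $2\delta$. If $M=1$, convexity shows that the diameter of $\Theta$ is less than $\delta$, and (15) is trivial.

Let $M\ge2$. The testing problem then has an alternative at distance exactly $\varepsilon$ from a null point, which may be taken to be zero in the symmetric case. Thus $n_{\rm test}(\varepsilon)\ge c\varepsilon^{-2}$.

If $M\ge2^8$, apply Theorem 1 with separation $\delta$, $\kappa=2\delta^2$ and $\lambda=\frac12$. Take $\theta_0=\bar\theta$, or $\theta_0=0$ in the symmetric case. The alternatives are at distance at least $\varepsilon$, and $\Delta<\frac12$ when $n\varepsilon^2\le c\sqrt{\log M}$. Together the two bounds show that, for all $M\ge2$,

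$$n_{\rm test}(\varepsilon)\ge c\,\varepsilon^{-2}\sqrt{\log M}. \tag{27}$$

The estimation bound is the usual local entropy argument [5, 20]. For $t\ge\delta$, a $t$-separated subset of $\Theta$ in a ball of radius $2t$ has at most $M$ points, as is seen by contracting it toward a point of $\Theta$. The part of $\Theta$ in a ball of radius $2^j\delta$ is therefore covered by $M^j$ balls of radius $\delta$.

Let $\mathcal N$ be a maximal $3\delta$-separated subset of $\Theta$, and let $\hat\theta$ be the least squares estimator over $\mathcal N$. At most $M^j$ points of $\mathcal N$ lie within $2^j\delta$ of $\theta$. A point $x$ with $\|x-\theta\|\ge6\delta$ is preferred to the point of $\mathcal N$ nearest to $\theta$ with probability at most $\exp(-n\|x-\theta\|^2/32)$. With $n=\delta^{-2}\log M$ we obtain

$$E\|\hat\theta-\theta\|^2\le4^4\delta^2+\delta^2\sum_{j\ge4}4^{j+1}M^{\,j+1-4^j/32}\le C\delta^2 .$$

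Thus $n_{\rm est}(C\varepsilon)\le\varepsilon^{-2}\log M$. With (27) this proves (15). $\square$

PROOF OF THEOREM 8. As in the proofs of Theorems 2 and 6(i), Theorem 1 applies with $\varepsilon\asymp\varphi_n(2\beta)$ and $\Delta\le\frac14$. The choice $\theta_0=\bar\theta$ is allowed for every $\lambda$.

Put $f_i(\lambda)=|F(\bar\theta+\lambda(\theta_i-\bar\theta))-F(\bar\theta)|$ and $t=c_0\varepsilon^2/24$. By (16), $f_i(1)+2f_i(\frac12)\ge6t$ on the support of $\nu$. For some $\lambda\in\{\frac12,1\}$, the inequality $f_i(\lambda)\ge2t$ therefore has $\nu$-probability at least $\frac12$.

Let $q=\sup_\theta P^n_\theta(|\hat F-F(\theta)|\ge t)$. The event $|\hat F-F(\bar\theta)|<t$ has probability at least $1-q$ under $P^n_{\bar\theta}$, and at most $\frac12+q$ under the mixture in (6). Hence $\frac12-2q\le\frac14$, which gives $q\ge\frac18$. $\square$
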